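\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\def\p{\mathbb{P}}
\def\e{\mathbb{E}}
\def\R{\mathbb{R}}
\def\dd{{\tt d}}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\title[Density of the supremum at zero]
{The density of the supremum of a L\'evy process at zero: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a real L\'evy process with bounded transition densities $p_t$, and let $h$ be the renewal function of
its upward ladder height process. According to a theorem of Chaumont and Ma{\l}ecki, the density $f_t(x)$ of the
supremum of $X$ at time $t$ is equivalent to $n(t<\zeta)h'(x)$ as $x$ tends to $0$. We give a short proof based on
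time reversal and Fristedt's formula. It shows that the theorem holds whenever $\int_0^1p_t(0)\,dt/t$ diverges,
and that otherwise an explicit multiple of $h(x)$ has to be added. By an example, the statement is false in
general without this term. We thus obtain the behaviour of $f_t$ at $0$ under the original assumptions, together
with a necessary and sufficient condition for the original formula.
\end{abstract}

\maketitle

\section{Introduction}

The reflection principle gives the law of the supremum of Brownian motion over a bounded time interval, but
nothing as explicit is available for most L\'evy processes. This law governs first passage times, and through them
ruin probabilities and the workload of queues, so that much effort has gone into its asymptotic properties.

Write $\overline{X}_t=\sup_{s\le t}X_s$, where $X$ is a real L\'evy process. In the stable case, the asymptotics of
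the density $f_t$ of $\overline{X}_t$ were found by Doney and Savov \cite{ds}. In general, the distribution function
of $\overline{X}_t$ was estimated in \cite{kmr} by means of the renewal function $h$ of the upward ladder height
process, and its law was expressed in \cite{ch} through the excursions of the reflected processes. Building on these
works, Chaumont and Ma{\l}ecki stated, as Theorem 1 of \cite{cm}, that if the transition densities $p_t$ are
bounded and a non-degeneracy condition holds, then
\begin{equation}\label{CM}
\lim_{x\to0^+}\frac{f_t(x)}{h'(x)}=n(t<\zeta)\,,\quad\mbox{uniformly in $t\ge t_0$, for every $t_0>0$.}
\end{equation}
Here $n$ is the excursion measure of $\overline{X}-X$ and $\zeta$ is the lifetime of an excursion. Their argument
goes through the convergence of processes conditioned to stay positive, two lemmas of Uribe Bravo \cite{ub} extended
to the irregular cases, Knight's uniform law for bridges \cite{kn} and Sharpe's positivity theorem \cite{sh}. We know
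of no other proof. Later work such as \cite{cm21,cwx} is concerned with other regimes.

In this note we replace these tools by one convolution identity, which is the derivative of Fristedt's formula.
We use only classical fluctuation theory and two formulas from \cite{ch}, and no result of \cite{cm}.

It must be said at once that \emph{$(\ref{CM})$ is false in the generality in which it is stated}. It fails for a
compound Poisson process with exponential jumps minus a stable subordinator (Proposition \ref{example}). The error lies
in Proposition 5 of \cite{cm}, where $\int_{0^+}p_t(0)\,dt/t=\infty$ is deduced from the complete monotonicity of
$t\mapsto p_t(0)$. This monotonicity holds for symmetric processes, but in our example $p_t(0)\le t$. (We refer
throughout to the arXiv text of \cite{cm}, which we have not compared with the journal version.) Our Theorem
\ref{main} gives the behaviour of $f_t$ at $0$ for every process allowed in \cite{cm}. It yields (\ref{CM}), with its
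uniformity, in every case where (\ref{CM}) is true, and it provides the missing term in the other cases.

Several ideas are borrowed. The statement of Proposition \ref{entrance}, the idea of cutting an excursion into three
pieces to bound its entrance law, and the splitting of the time integral in the proof of Theorem \ref{main} come
from \cite{cm}. The comparison with an exponential time is from \cite{kmr}. The convolution identity is Theorem 2.1 of
\cite{cm21}, and we reprove it. Its discrete form appears in Alili and Doney \cite{ad}, and was applied by Vatutin and
Wachtel \cite{vw} to local probabilities of random walks at large times; see \cite{dr} for large time results of the
same kind for L\'evy processes. Our contribution is to use this identity at a fixed time, to find the corrected
statement, and to give the example.

Section \ref{prelim} fixes the notation and constructs the density of the entrance law. The results are stated in
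Section \ref{results} and proved in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

Let $X$ be a real L\'evy process started at $0$, with $\e(e^{i\xi X_t})=e^{-t\Psi(\xi)}$, and set
$\underline{X}_t=\inf_{s\le t}X_s$. Our standing assumptions are:
\[\left\{\begin{array}{ll}
(H_1)\;&\mbox{For every $t>0$, the law of $X_t$ has a bounded density $p_t$.}\\
(H_2)\;&\mbox{Neither $X$ nor $-X$ is a subordinator.}
\end{array}\right.\]
The first one is the same as in \cite{cm}. The second one is implied by the condition imposed there, namely that $X$
is not a compound Poisson process and that $|X_t-ct|$ is a subordinator for no $c\ge0$.

Since $p_t\in L^2(\R)$, Plancherel's theorem shows that $e^{-t\Psi}$ is integrable for all $t>0$. By Fourier
inversion, we may take $(t,x)\mapsto p_t(x)$ continuous. As $X_1$ has a density, $\re\Psi(\xi)\ge b\min(\xi^2,1)$ for
some $b>0$. Hence $2\pi\|p_t\|_\infty\le\int e^{-bt\xi^2}d\xi+e^{-b(t-\delta)}\int|e^{-\delta\Psi(\xi)}|\,d\xi$ for
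$t\ge\delta$, and
\begin{equation}\label{decay}
\sup_{t\ge\delta}\sqrt{t}\,\|p_t\|_\infty<\infty\,,\quad\mbox{for every $\delta>0$.}
\end{equation}
The set $\{(t,x):p_t(x)>0\}$ is open, and it is stable under addition because $p_{s+t}=p_s*p_t$. By $(H_2)$ it
contains a point with $x>0$ and a point with $x<0$, and both values of $x$ may be chosen rational. Adding suitable
multiples of these points, we get
\begin{equation}\label{positive}
p_t(0)>0\,,\quad\mbox{for some $t>0$.}
\end{equation}

We now list the facts from fluctuation theory that we need; see Chapter VI of \cite{be}, Chapter 6 of \cite{ky} and
Section 2 of \cite{ch}. Let $n$ and $n^*$ be the excursion measures of $\overline{X}-X$ and $X-\underline{X}$, let
$\epsilon$ be the generic excursion, and put
\[N(t)=n(t<\zeta)\,,\qquad N^*(t)=n^*(t<\zeta)\,,\qquad q_t^*(dx)=n^*(\epsilon_t\in dx,\,t<\zeta)\,.\]
Let $\kappa$ be the Laplace exponent of the upward ladder process $(\tau,H)$ and let $\dd$ be the drift of $\tau$.
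It vanishes if and only if $0$ is regular for $(-\infty,0)$. The same objects for $-X$ are denoted by $\kappa^*$ and
$\dd^*$. As in \cite{cm}, local times are normalized by $\kappa(1,0)=\kappa^*(1,0)=1$. Then for $\alpha>0$,
\begin{equation}\label{wh}
\begin{gathered}
\kappa(\alpha,0)=\dd\alpha+n(1-e^{-\alpha\zeta})\,,\qquad\kappa^*(\alpha,0)=\dd^*\alpha+n^*(1-e^{-\alpha\zeta})\,,\\
\kappa(\alpha,0)\kappa^*(\alpha,0)=\alpha\,.
\end{gathered}
\end{equation}
In particular the nonincreasing functions $N$ and $N^*$ are finite on $(0,\infty)$ and integrable near $0$.
By Lemma 1 of \cite{ch}, the renewal measure of $(\tau,H)$ is
\begin{equation}\label{U}
U(ds,dy)=\dd^*\delta_{(0,0)}(ds,dy)+q_s^*(dy)\,ds\,.
\end{equation}
The renewal function $h(x)=U([0,\infty)\times[0,x])$ is finite and positive for $x>0$. Fristedt's formula reads, for
$\alpha>0$ and $\beta\ge0$,
\begin{equation}\label{fristedt}
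\int e^{-\alpha s-\beta y}\,U(ds,dy)=\frac1{\kappa(\alpha,\beta)}
=\exp\left(\int_0^\infty\frac{dr}{r}\int_0^\infty(e^{-\alpha r-\beta z}-e^{-r})\,p_r(z)\,dz\right).
\end{equation}
If $\mathbf{e}$ is an independent exponential time of rate $\alpha$, then $\overline{X}_{\mathbf e}$ has Laplace
transform $\kappa(\alpha,0)/\kappa(\alpha,\beta)$. Therefore
\begin{equation}\label{exptime}
\p(\overline{X}_{\mathbf e}\le x)=\kappa(\alpha,0)\int_{[0,\infty)\times[0,x]}e^{-\alpha s}\,U(ds,dy)
\le\kappa(\alpha,0)h(x)\,.
\end{equation}
Finally, $n^*$ is Markovian, with the transitions of $X$ killed on entering $(-\infty,0)$. At a fixed time, $X$ is
a.s.\ continuous and its law has no atom. So for each $s>0$, $n^*$-almost every excursion neither jumps nor dies at
time $s$. The same is true under $n$, hence $N$ is continuous on $(0,\infty)$.

The definitions of $f_t$ and $h'$ involve the continuous density of $q_t^*(dx)$. We obtain it by the usual argument
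for the strong Feller property of a killed process, as in \cite{chung}.

\begin{lemma}\label{density}
The measures $q_t^*(dx)$ have densities $q_t^*(x)$ which are jointly continuous in $(t,x)\in(0,\infty)^2$, and
\begin{equation}\label{three}
q_{3t}^*(x)\le\|p_t\|_\infty\,N^*(t)\,\p(\overline{X}_t\le x)\,,\quad t,x>0\,.
\end{equation}
\end{lemma}

\begin{proof}
By the Markov property, for $s,r>0$ and any Borel function $\varphi\ge0$,
\[\int\varphi(x)\,q^*_{s+r}(dx)=\int\e\big(\varphi(z+X_r),\,z+\underline{X}_r\ge0\big)\,q_s^*(dz)\,.\]
Dropping the constraint on $\underline{X}_r$, we see that the entrance laws have densities, which we extend by $0$ to
$(-\infty,0]$, and that $\|q^*_{2t}\|_\infty\le\|p_t\|_\infty N^*(t)$. Now keep the constraint and substitute
$x=z+X_r$. By time reversal, $(X_r,X_r-\underline{X}_r)$ has the law of $(X_r,\overline{X}_r)$, so that
\begin{equation}\label{reverse}
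q^*_{s+r}(x)=\e\big(q_s^*(x-X_r),\,\overline{X}_r\le x\big)\,,\quad\mbox{for a.e.\ $x>0$.}
\end{equation}
With $s=2t$ and $r=t$, this gives (\ref{three}) for a.e.\ $x$.

For $t>r$, set $v_r(t,x)=\e(q^*_{t-r}(x-X_r))=n^*(p_r(x-\epsilon_{t-r}),\,t-r<\zeta)$. The second expression is
continuous in $(t,x)$ by dominated convergence. By (\ref{reverse}), for a.e.\ $x>0$,
\[|v_r(t,x)-q_t^*(x)|\le\|q^*_{t-r}\|_\infty\,\p(\overline{X}_r>x)\,,\]
and the right hand side tends to $0$ as $r\to0$, locally uniformly on $(0,\infty)^2$. Thus the continuous functions
$v_r$ satisfy Cauchy's criterion locally uniformly, and their limit is the required version. It satisfies
(\ref{three}) everywhere, since the right hand side of (\ref{three}) is right continuous in $x$.
\end{proof}

\section{Main results}\label{results}

Assume $(H_1)$ and $(H_2)$. By Corollary 3 of \cite{ch}, the law of $\overline{X}_t$ gives mass $\dd^*N(t)$ to $0$,
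and on $(0,\infty)$ it has the density
\begin{equation}\label{ft}
f_t(x)=\int_0^tN(t-s)\,q_s^*(x)\,ds+\dd\,q_t^*(x)\,.
\end{equation}
By (\ref{U}), the function $h$ is continuous, and $h(x)-h(0)$ is the integral over $(0,x)$ of
\begin{equation}\label{hprime}
h'(x)=\int_0^\infty q_s^*(x)\,ds\,.
\end{equation}
These are the versions of $f_t$ and $h'$ used in \cite{cm}. The ratio $f_t(x)/h'(x)$ has a meaning only where
$h'(x)$ is finite, which is the case almost everywhere, and its limits are taken along such points.

Formulas (\ref{ft}) and (\ref{hprime}) suggest that (\ref{CM}) holds when the probability measure
$q_s^*(x)\,ds/h'(x)$ concentrates at $s=0$. The next proposition describes this measure away from $s=0$. Set
\[g(s)=\frac{p_s(0)}{s}\,,\qquad I=\int_0^\infty g(s)\,ds\,.\]
We have $I>0$ by (\ref{positive}). By (\ref{decay}), $I$ is infinite if and only if the integral diverges at $0$.

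\begin{proposition}\label{entrance}
For every $\delta>0$, there is a constant $C_\delta$ such that
\begin{equation}\label{bound}
q_t^*(x)\le C_\delta\,(1+t)^{-3/2}\,h(x)\,,\quad t\ge\delta,\;x>0\,.
\end{equation}
Moreover,
\begin{equation}\label{limit}
\lim_{x\to0^+}\frac{q_t^*(x)}{h(x)}=g(t)\,,\quad\mbox{uniformly in $t\ge\delta$.}
\end{equation}
\end{proposition}

\noindent We can now state the behaviour of $f_t$ at $0$.

\begin{theorem}\label{main}
We always have
\begin{equation}\label{ratio}
\limsup_{x\to0^+}\frac{h(x)}{h'(x)}\le\frac1I<\infty\,.
\end{equation}
\begin{enumerate}
\item[(1)] If $h(x)/h'(x)\to0$ as $x\to0^+$, and in particular if $I=\infty$, then for every $t_0>0$,
\[\lim_{x\to0^+}\,\sup_{t\ge t_0}\left|\frac{f_t(x)}{h'(x)}-n(t<\zeta)\right|=0\,.\]
\item[(2)] If $I<\infty$, then for every $t_0>0$,
\[\lim_{x\to0^+}\,\sup_{t\ge t_0}\left|\frac{f_t(x)}{h'(x)}-n(t<\zeta)-c(t)\,\frac{h(x)}{h'(x)}\right|=0\,,\]
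where $c(t)=\int_0^tN(t-s)g(s)\,ds+\dd\,g(t)-I\,N(t)$.
\end{enumerate}
\end{theorem}

\noindent Since the two parts cover all cases, they determine exactly when the formula of \cite{cm} is valid.

\begin{corollary}\label{iff}
Relation $(\ref{CM})$ holds if and only if $h(x)/h'(x)\to0$ as $x\to0^+$, or else $I<\infty$ and $c\equiv0$. The
second alternative cannot occur when $0$ is regular for $(-\infty,0)$.
\end{corollary}

\noindent The condition $I=\infty$ is met in the most familiar examples. If $X$ is symmetric, then
$p_t(0)=(2\pi)^{-1}\int e^{-t\Psi(\xi)}d\xi$ is positive and decreasing in $t$. If $X$ is strictly stable with index
$\alpha$, then $p_t(0)=t^{-1/\alpha}p_1(0)$, and $p_1(0)>0$ by (\ref{positive}). If $X$ has a Gaussian coefficient
$\sigma>0$, then $\sqrt t\,p_t(0)=(2\pi)^{-1}\int e^{-t\Psi(\xi/\sqrt t)}d\xi$ tends to $(2\pi\sigma^2)^{-1/2}$ as
$t\to0$, by dominated convergence. Part (1) also applies whenever $h(0)=0$ and $h'$ is bounded away from zero
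near $0$. However, some condition is needed.

\begin{proposition}\label{example}
Let $X=Y-S$, where $Y$ is a compound Poisson process of rate $1$ with standard exponential jumps, and $S$ is an
independent stable subordinator of index $1/2$. Then $X$ satisfies the assumptions of \cite{cm}, and $p_t(0)\le t$
for all $t>0$. For every sufficiently small $t>0$, the ratio $f_t(x)/h'(x)$ does not tend to $n(t<\zeta)$ as
$x\to0^+$.
\end{proposition}

\noindent The proof of this proposition is independent of our other results, and it applies to any versions of the
densities $f_t$ and $h'$.

\section{Proofs}\label{proofs}

\noindent{\it Proof of Proposition $\ref{entrance}$}. Let $\mathbf e$ be an independent exponential time of rate $1/t$.
Since $\p(\mathbf e\le t)=1-e^{-1}>1/2$, relations (\ref{exptime}) and (\ref{wh}) give
\[\p(\overline{X}_t\le x)\le2\,\p(\overline{X}_{\mathbf e}\le x)\le2\kappa(1/t,0)\,h(x)\,,\qquad
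N^*(t)\le2\kappa^*(1/t,0)\,.\]
The product $\kappa(1/t,0)\kappa^*(1/t,0)$ equals $1/t$, so (\ref{three}) yields
$q^*_{3t}(x)\le4\|p_t\|_\infty h(x)/t$. In view of (\ref{decay}), this proves (\ref{bound}).

Next, differentiate (\ref{fristedt}) with respect to $\alpha$:
\[\int s\,e^{-\alpha s-\beta y}\,U(ds,dy)=\int e^{-\alpha s-\beta y}\,U(ds,dy)\cdot
\int_0^\infty\!\!\int_0^\infty e^{-\alpha r-\beta z}p_r(z)\,dz\,dr\,.\]
By (\ref{U}) and the uniqueness of Laplace transforms, for a.e.\ $(t,x)\in(0,\infty)^2$,
\begin{equation}\label{convolution}
t\,q_t^*(x)=\int_{[0,t)\times[0,x]}p_{t-s}(x-y)\,U(ds,dy)\,.
\end{equation}
By (\ref{bound}) and (\ref{decay}), both $q_t^*(x)/h(x)$ and $g(t)$ are $O(t^{-3/2})$, uniformly in $x$. So it suffices
to prove (\ref{limit}) on a compact interval $[\delta,T]$. Let $0<x\le\eta<\delta/2$ and $t\in[\delta,T]$, and
rewrite (\ref{convolution}) as
\begin{align*}
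t\,q_t^*(x)-p_t(0)h(x)={}&\int_{[0,\eta]\times[0,x]}\big(p_{t-s}(x-y)-p_t(0)\big)\,U(ds,dy)\\
&+\int_{(\eta,t)\times[0,x]}p_{t-s}(x-y)\,U(ds,dy)-p_t(0)\,U\big((\eta,\infty)\times[0,x]\big)\,.
\end{align*}
The first term is at most $\omega(\eta)h(x)$ in absolute value, where
\[\omega(\eta)=\sup\big\{|p_{t-s}(z)-p_t(0)|:t\in[\delta,T],\;s,z\in[0,\eta]\big\}\,.\]
For the other two, note that by (\ref{bound}) and the monotonicity of $h$, the density of $U$ on
$(\eta,\infty)\times[0,x]$ is at most $C_\eta(1+s)^{-3/2}h(x)$. Therefore
\[\left|\frac{t\,q_t^*(x)}{h(x)}-p_t(0)\right|\le\omega(\eta)+C_\eta\int_0^T\p(0\le X_r\le x)\,dr
+2C_\eta\,x\,p_t(0)\,.\]
This holds for a.e.\ $(t,x)\in[\delta,T]\times(0,\eta]$, hence everywhere on this set, as both sides are continuous.
When $x\to0^+$, the last two terms tend to $0$ uniformly in $t\in[\delta,T]$. When $\eta\to0$, $\omega(\eta)$ tends to $0$
by the continuity of $(t,x)\mapsto p_t(x)$. This proves (\ref{limit}). $\;\Box$\\

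\noindent{\it Proof of Theorem $\ref{main}$}. Fatou's lemma, (\ref{hprime}) and (\ref{limit}) give
$\liminf_{x\to0^+}h'(x)/h(x)\ge I$, which is (\ref{ratio}).

Fix $0<\delta<t_0/2$. For an integrable function $\phi$ on $(0,\infty)$ which is bounded on $[\delta,\infty)$, and for
$t\ge t_0$, put
\begin{align*}
\Lambda_t\phi&=\int_0^tN(t-s)\phi(s)\,ds+\dd\,\phi(t)-N(t)\int_0^\infty\phi(s)\,ds\,,\\
\|\phi\|_\delta&=\sup_{s\ge\delta}|\phi(s)|+\int_\delta^\infty|\phi(s)|\,ds\,.
\end{align*}
Split both integrals in $\Lambda_t\phi$ at $s=\delta$. Since $N$ is nonincreasing, we obtain
\begin{equation}\label{split}
\sup_{t\ge t_0}|\Lambda_t\phi|\le\rho(\delta)\int_0^\delta|\phi(s)|\,ds+K\,\|\phi\|_\delta\,,
\end{equation}
where $\rho(\delta)=\sup_{t\ge t_0}(N(t-\delta)-N(t))$ and $K=\dd+2N(t_0)+\int_0^{t_0}N(s)\,ds$. We apply this to
\[\phi_x(s)=\frac{q_s^*(x)}{h'(x)}\quad\mbox{in part (1),}\qquad
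\phi_x(s)=\frac{q_s^*(x)-h(x)g(s)}{h'(x)}\quad\mbox{in part (2).}\]
By (\ref{ft}) and (\ref{hprime}), $\Lambda_t\phi_x$ is in each case the difference that appears in the statement.
By (\ref{hprime}) and (\ref{ratio}), $\limsup_{x\to0^+}\int_0^\infty|\phi_x(s)|\,ds\le2$. Moreover
$\|\phi_x\|_\delta\to0$ as $x\to0^+$. Indeed, in part (1), $\|\phi_x\|_\delta\le3C_\delta h(x)/h'(x)$ by (\ref{bound}).
In part (2), $h(x)/h'(x)$ stays bounded by (\ref{ratio}), while $\|q^*_\cdot(x)/h(x)-g\|_\delta\to0$ by
(\ref{limit}), (\ref{bound}) and dominated convergence. Hence (\ref{split}) gives
\[\limsup_{x\to0^+}\,\sup_{t\ge t_0}|\Lambda_t\phi_x|\le2\rho(\delta)\,.\]
On $[t_0/2,\infty)$ the function $N$ is continuous, monotone and bounded, and so it is uniformly continuous.
Thus $\rho(\delta)\to0$ as $\delta\to0$, and the theorem follows. $\;\Box$\\

\noindent{\it Proof of Corollary $\ref{iff}$}. Each alternative implies (\ref{CM}), by Theorem \ref{main}. Conversely,
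suppose that (\ref{CM}) holds and that $h(x)/h'(x)$ does not tend to $0$. Then $I<\infty$ by (\ref{ratio}), and part (2)
forces $c(t)=0$ for all $t>0$. Finally, if $\dd=0$ and $I<\infty$, then $\int_0^\infty e^{-t}N(t)\,dt=\kappa(1,0)=1$ by
(\ref{wh}). So $\int_0^\infty e^{-t}c(t)\,dt=\int_0^\infty(e^{-s}-1)g(s)\,ds<0$, and $c\not\equiv0$. $\;\Box$\\

\noindent{\it Proof of Proposition $\ref{example}$}. The variable $S_t$ has a bounded density, hence so has $X_t$.
The process $X$ has infinitely many jumps on bounded intervals and it jumps in both directions, so the non-degeneracy
condition of \cite{cm} holds too. On $(0,\infty)$, the law of $Y_t$ has a density bounded by $1-e^{-t}\le t$, and
$S_t\ge0$. Hence $p_t(x)\le t$ for $x>0$, and $p_t(0)\le t$ by continuity.

The process $X$ decreases between the jumps of $Y$, and this has three consequences. First,
$\dd^*N(t)=\p(\overline{X}_t=0)\ge e^{-t}$. Second, by the lack of memory of the exponential law, $H$ is a (killed)
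compound Poisson process with standard exponential jumps. Thus there is $a>0$ such that
\[h(x)-h(0)\ge a\,(1-e^{-x})\,,\quad x>0\,.\]
Third, on the event $\{0<\overline{X}_t\le x\}$, some jump of $Y$ during $[0,t]$ brings $X$ into $(0,x]$. The L\'evy
density of $Y$ is bounded by $1$, so the compensation formula shows that the mean number of such jumps is at most
$tx$. Thus
\[\p(0<\overline{X}_t\le x)\le tx\,.\]
Now suppose that $f_t(x)/h'(x)\to N(t)$ as $x\to0^+$, for a given $t$. Integrating $f_t$ and $h'$ over $(0,x)$, we get
\[\frac{e^{-t}}{\dd^*}\le N(t)=\lim_{x\to0^+}\frac{\p(0<\overline{X}_t\le x)}{h(x)-h(0)}\le\frac ta\,.\]
This is impossible as soon as $te^t<a/\dd^*$. $\;\Box$

\begin{thebibliography}{99}

\bibitem{ad} L.~Alili and R.A.~Doney: Wiener--Hopf factorization revisited and some applications.
{\it Stochastics Stochastics Rep.} {\bf 66} (1999), 87--102.

\bibitem{be} J.~Bertoin: {\it L\'evy Processes}. Cambridge University Press, 1996.

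\bibitem{ch} L.~Chaumont: On the law of the supremum of L\'evy processes. {\it Ann. Probab.} {\bf 41} (2013),
1191--1217.

\bibitem{cm} L.~Chaumont and J.~Ma{\l}ecki: The asymptotic behavior of the density of the supremum of L\'evy
processes. arXiv:1310.1587 (2013). Journal version: {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 52} (2016),
1178--1195.

\bibitem{cm21} L.~Chaumont and J.~Ma{\l}ecki: Density behaviour related to L\'evy processes.
{\it Trans. Amer. Math. Soc.} {\bf 374} (2021), 1919--1945; arXiv:1912.04193.

\bibitem{chung} K.L.~Chung: Doubly-Feller process with multiplicative functional. In {\it Seminar on Stochastic
Processes, 1985}, Birkh\"auser, 1986, 63--78.

\bibitem{cwx} Z.-H.~Cui, H.~Wu and W.~Xu: Local asymptotics for entrance laws of reflected L\'evy excursions.
arXiv:2610.03449 (2026).

\bibitem{dr} R.A.~Doney and V.~Rivero: Asymptotic behaviour of first passage time distributions for L\'evy processes.
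{\it Probab. Theory Related Fields} {\bf 157} (2013), 1--45; erratum, 2016.

\bibitem{ds} R.A.~Doney and M.S.~Savov: The asymptotic behavior of densities related to the supremum of a stable
process. {\it Ann. Probab.} {\bf 38} (2010), 316--326.

\bibitem{kn} F.B.~Knight: The uniform law for exchangeable and L\'evy process bridges. {\it Ast\'erisque} {\bf 236}
(1996), 171--188.

\bibitem{kmr} M.~Kwa\'snicki, J.~Ma{\l}ecki and M.~Ryznar: Suprema of L\'evy processes. {\it Ann. Probab.} {\bf 41}
(2013), 2047--2065.

\bibitem{ky} A.E.~Kyprianou: {\it Introductory Lectures on Fluctuations of L\'evy Processes with Applications}.
Springer, 2006.

\bibitem{sh} M.~Sharpe: Zeroes of infinitely divisible densities. {\it Ann. Math. Statist.} {\bf 40} (1969),
1503--1505.

\bibitem{ub} G.~Uribe Bravo: Bridges of L\'evy processes conditioned to stay positive. {\it Bernoulli} {\bf 20}
(2014), 190--206.

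\bibitem{vw} V.A.~Vatutin and V.~Wachtel: Local probabilities for random walks conditioned to stay positive.
{\it Probab. Theory Related Fields} {\bf 143} (2009), 177--217.

\end{thebibliography}

\end{document}
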